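\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{The $K$-theory of the half-liberated orthogonal quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-groups of the C*-algebra of the half-liberated orthogonal quantum group
$O_N^*$ are determined for all $N$, including their torsion. Vector bundles over
$O_N^*$ are described as bundles over $SU_N$ that are equivariant for a dihedral
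group. A fibre product of quotient stacks then identifies the $K$-groups, up to an
explicit free summand, with the homology of the invariant part of a Koszul complex.
This homology is computed in closed form. For $N\geq 3$, the torsion subgroup has
exponent $N$ if $N$ is odd and exponent $2N$ if $N$ is even.
\end{abstract}

\section{Introduction}

The purpose of this paper is to compute the $K$-theory of the half-liberated
orthogonal quantum group $O_N^*$. This quantum group was introduced by Banica and
Speicher \cite{BS}. It arises when commutativity of the coordinates on $O_N$ is
weakened to the relation $abc=cba$. For $N\geq 3$, it is the only easy quantum group
lying strictly between $O_N$ and the free orthogonal quantum group $O_N^+$ \cite{BV}.
The $K$-theory of the two outer terms is known. The classical case goes back to
Hodgkin \cite{H1} and to Held and Suter \cite{HS}, and Voigt \cite{V} proved that both
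$K$-groups of $C(O_N^+)$ are infinite cyclic. For the middle term, the only case
treated so far is, to our knowledge, $N=2$. There $O_2^*\cong SU_{-1}(2)$, and Barlak
\cite{Ba} found $K_0\cong K_1\cong\Z$.

We settle the problem for every $N$. Put
$b_k:=\gcd\big(\binom N1,\ldots,\binom Nk\big)$. For $N\geq 4$, both $K$-groups of
$C(O_N^*)$ turn out to be isomorphic to
\[
\Z^{\rho}\oplus(\Z/2N)^{\gamma}\oplus(\Z/N)^{2^{N-4}-\gamma}\oplus
\bigoplus_{k=2}^{N-1}(\Z/b_k)^{2^{N-4}},
\]
with explicit numbers $\rho$ and $\gamma$ given in Theorem \ref{main}. In particular,
the $K$-groups determine $N$, in contrast to the free case.

Our starting point is the matrix model of Bichon and Dubois-Violette \cite{BDV}. It
relates $O_N^*$ to the projective unitary group $PU_N$ with complex conjugation. The
$K$-theory of $PU_N$ was studied by Petrie \cite{P} and, by means of a K\"unneth
spectral sequence, by Hodgkin \cite{H2}. The main difficulty in passing from $PU_N$ to
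$O_N^*$ lies at the prime $2$. For even $N$, the conjugation interacts with the
$2$-torsion of $K^*(PU_N)$, and one has to control differentials as well as extensions.
This interaction produces the summands $\Z/2N$, which do not occur for $PU_N$.

In Section \ref{sec-bundles}, we express the $K$-groups of $C(O_N^*)$ by equivariant
bundles over $SU_N$ and isolate the contribution of the classical subgroup $O_N$. The
reduction to algebra is carried out in Section \ref{sec-red}. We take homotopy orbits
of the conjugation in Hodgkin's spectral sequence and prove that the resulting spectral
sequence collapses, both $p$-adically and modulo every power of $p$. Collapse with all
these coefficients solves the extension problem by a counting argument. The last
section contains the computation of the homology groups which remain.

\section{Preliminaries}

Throughout, $N\geq 2$. We write $\Z_p$ for the $p$-adic integers, $\ell(M)$ for the
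length of a module, and $H_{[i]}:=\bigoplus_{j\equiv i\bmod 2}H_j$ for homology graded
modulo $2$.

\subsection{Equivariant $K$-theory}\label{sec-eq}

For the basic properties of equivariant $K$-theory we refer to \cite{Se}. For a compact
Lie group $L$ and a finite $L$-complex $Y$, let $\bK_L(Y)$ be the commutative
$KU$-algebra with homotopy groups $K_L^{-*}(Y)$. It is contravariantly functorial in
the pair $(L,Y)$, see \cite[Section 6.4]{Sch}. Let $C=\{1,\theta\}$ be the group of
order two and $\chi$ its non-trivial character. Put $S:=SU_N$. We use three known facts.

\begin{itemize}
\item[(A)] The ring $R(S)$ is polynomial on the exterior powers
$\lambda_1,\ldots,\lambda_{N-1}$, and $K^*(S)$ is the exterior algebra on the classes
$\xi_k\in K^{-1}(S)$ defined by these representations. More generally, the $K$-theory of
a simply connected compact Lie group of rank $m$ is an exterior algebra on $m$
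generators of odd degree \cite{H1}.

\item[(B)] For finite $S$-complexes $Y$ and $Y'$, the product map
\[
\bK_S(Y)\otimes_{\bK_S(\pt)}\bK_S(Y')\longrightarrow\bK_S(Y\times Y')
\]
is an equivalence. This is the K\"unneth theorem of \cite{H2,McL} in the form given in
\cite[Section 8]{MNN}.

\item[(C)] For a genuine $KU_C$-module $E$, there is a cofibre sequence
\[
E_{hC}\longrightarrow E^C\longrightarrow E^C[(1-\chi)^{-1}],
\]
where $E_{hC}$ denotes the homotopy orbits of the underlying spectrum. This is the
isotropy separation sequence \cite{LMS} combined with Bott periodicity.
\end{itemize}
Since $(1-\chi)^2=2(1-\chi)$, inverting $1-\chi$ amounts to inverting $2$ and applying
the idempotent $(1-\chi)/2$.

\subsection{The half-liberated orthogonal groups}

The algebra $C(O_N^*)$ is the universal unital C*-algebra generated by the self-adjoint
entries of an orthogonal $N\times N$-matrix $(u_{ij})$, subject to $abc=cba$ for all
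$a,b,c\in\{u_{ij}\}$.

Let $G:=\T\rtimes C$, where $\theta$ acts on the circle $\T$ by conjugation. We let $G$
act on $U_N$ and on $W:=\C^2$ by
\[
\mu\cdot v=\mu^2v,\quad \theta\cdot v=\bar v,\qquad
\mu\cdot(\alpha,\beta)=(\mu\alpha,\mu^{-1}\beta),\quad
\theta\cdot(\alpha,\beta)=(\beta,\alpha).
\]
The $G$-equivariant functions $U_N\to\End(W)$ are those of the form
\[
v\longmapsto\begin{pmatrix}a(v)&b(v)\\ b(\bar v)&a(\bar v)\end{pmatrix},\qquad
a(\mu v)=a(v),\quad b(\mu v)=\mu\, b(v)\quad(\mu\in\T).
\]
Sending $u_{ij}$ to the function with $a=0$ and $b(v)=v_{ij}$ defines an isomorphism
\begin{equation}\label{model}
C(O_N^*)\cong C(U_N,\End(W))^G .
\end{equation}
Indeed, the map is onto because the $v_{ij}\bar v_{kl}$ generate $C(PU_N)$ and
$b=\sum_j(b\bar v_{1j})v_{1j}$. It is injective on the universal *-algebra by
\cite{BDV}. So the words of even length span a copy of the algebra of representative
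functions on $PU_N$, all of whose *-characters are point evaluations. Hence the map is
injective on the closed span of these words. Finally, it intertwines the faithful
conditional expectations onto that span and onto its image.

\subsection{A Koszul complex with involution}\label{sec-kos}

Let $\Gamma\subset\T$ be the group of $2N$-th roots of unity and $H:=\Gamma\rtimes C$.
We write $R(\Gamma)=\Z[w]/(w^{2N}-1)$ and $z:=w^2$. Consider the differential graded
algebra
\begin{equation}\label{K}
\cK:=R(\Gamma)\otimes\Lambda(e_1,\ldots,e_{N-1}),\qquad
de_k=f_k:=\tbinom Nk(z^k-1),
\end{equation}
with $e_k$ in degree one. The formulas $\theta w=w^{-1}$ and $\theta e_k=e_{N-k}$ define
an action of $C$ on $\cK$ by automorphisms.

The parity of the exponent of $w$ defines a second grading
$\cK=\cK^{\ev}\oplus\cK^{\od}$, which we call the \emph{type}. The superscripts $\ev$
and $\od$ will always refer to the type. Set
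\[
\cC:=\cK^{\od},\qquad \cC^{\pm}:=\{c\in\cC:\theta c=\pm c\}.
\]
These are bounded complexes of finitely generated free abelian groups. If $N$ is even,
$\theta$ fixes no odd power of $w$, so $\cC$ consists of free $\Z[C]$-modules.

\subsection{Two lemmas on Koszul cycles}

Let $R$ be a regular noetherian domain of dimension two, $V$ a free $R$-module of rank
$l$, and $d:V\to R$ a non-zero linear form. We denote the cycles and the homology of the
Koszul complex $(\Lambda V,d)$ by $Z_j$ and $H_j$. The following two lemmas are closely
related to the results of Avramov and Herzog \cite{AH} on ideals of codimension two. We
include direct proofs.

\begin{lem}\label{cycles}
The module $Z_1$ is projective, and multiplication $\Lambda^jZ_1\to Z_j$ is bijective
for all $j$. If $y_1,\ldots,y_{l-1}\in Z_1$ are such that $V/\sum Ry_i$ is cyclic at
every prime of height one, then they form a basis of $Z_1$.
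\end{lem}

\begin{proof}
Each $Z_j$ is the kernel of a map of free modules, hence projective. A map between
finitely generated projective $R$-modules is bijective if it is so at all primes of
height one, as one sees from its determinant. We may therefore replace $R$ by a discrete
valuation ring. Then $V$ has a basis on which $d$ vanishes except for one element, and
the first assertion is clear. Under the last hypothesis, the $y_i$ and one further
element generate $V$. So the $y_i$ are a basis of a direct summand of rank $l-1$
contained in $Z_1$, and this summand equals $Z_1$.
\end{proof}

\begin{lem}\label{length}
Let $R$ be local with maximal ideal $\mathfrak m=(\pi,x)$. Suppose that $d$ maps a basis
of $V$ to monomials $g_1,\ldots,g_l$ in $\pi$ and $x$ which generate an
$\mathfrak m$-primary ideal. Then $\ell(H_j)=\binom{l-2}{j}\ell(H_0)$.
\end{lem}

\begin{proof}
Filter the complex $\mathfrak m$-adically, placing the $i$-th basis vector in filtration
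$\alpha_i:=\deg g_i$. The associated graded complex is the Koszul complex of the same
monomials over $(R/\mathfrak m)[\pi,x]$. Its $1$-cycles are generated by the obvious
relations between pairs of monomials, and these lift to $1$-cycles over $R$. By
Lemma~\ref{cycles}, all its homogeneous cycles lift. So the spectral sequence of the
filtration, which converges by the Artin--Rees lemma, degenerates. It thus suffices to
prove the formula over the graded polynomial ring.

There $Z_1$ has a homogeneous basis, say of degrees $\beta_1,\ldots,\beta_{l-1}$. Put
$\beta_l:=0$, and let $P_j(t)$ be the Hilbert series of $H_j$. Lemma \ref{cycles} and
the exact sequences $0\to Z_{j+1}\to\Lambda^{j+1}V\to Z_j\to H_j\to0$ give
\[
(1-t)^2\sum_jP_j(t)\,Y^{j+1}
=\prod_{i=1}^l(1+Yt^{\beta_i})-\prod_{i=1}^l(1+Yt^{\alpha_i}).
\]
Substitute $t=\exp h$ and use
\[
1+Yt^{a}=(1+Y)\exp\Big(\frac{Y}{1+Y}\,ah+\frac{Y}{2(1+Y)^2}\,a^2h^2+O(h^3)\Big).
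\]
The coefficient of $h$ shows that $\sum\alpha_i=\sum\beta_i$. The coefficient of $h^2$
then shows that $\sum_j\ell(H_j)Y^j$ is a constant multiple of $(1+Y)^{l-2}$.
\end{proof}

\section{Vector bundles over $O_N^*$ as equivariant bundles over $SU_N$}
\label{sec-bundles}

The central element $-1\in G$ acts trivially on $U_N$. Therefore every $G$-vector bundle
is the sum of a bundle of even type, on which $-1$ acts trivially, and a bundle of odd
type, on which it acts as the scalar $-1$. Equivariant $K$-theory splits accordingly.

\begin{prop}\label{morita}
Let $Y$ be a compact $G$-space in which every point has stabilizer $\{\pm1\}$ in $\T$.
Then $K_i(C(Y,\End(W))^G)\cong K_G^i(Y)^{\od}$. In particular,
\[
K_i(C(O_N^*))\cong M^i:=K_G^i(U_N)^{\od}\cong K_H^i(S)^{\od}.
\]
\end{prop}

\begin{proof}
Finitely generated projective modules over $C(Y,\End(W))^G$ correspond to equivariant
direct summands of the bundles $Y\times W^n$. These are of odd type. Conversely, let $E$
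be of odd type and $y\in Y$. The stabilizer $G_y$ is $\{\pm1\}$, or $\{\pm1,\pm\tau\}$
with an involution $\tau\notin\T$. As $\tau$ has both eigenvalues $\pm1$ on $W$, the
fibre $E_y$ embeds $G_y$-equivariantly into some $W^n$. This embedding extends to a
$G$-map $E\to Y\times W^n$, which is injective near the orbit of $y$. By compactness,
finitely many such maps exhibit $E$ as a summand of the required form. This proves the
claim for $i=0$, and applying it to $Y\times S^1$ gives the case $i=1$.

For the last statement, use \eqref{model}. The determinant maps $U_N$ equivariantly onto
$G/H$ with fibre $S$, so $U_N\cong G\times_HS$.
\end{proof}

We regard $\chi$ as a character of $G$ and of $H$, and put
\[
\varepsilon_N:=2^{(N-3)/2}\ \ (N\text{ odd}),\qquad
\varepsilon_N:=0\ \ (N\text{ even}).
\]
The next proposition describes the part of $M^*$ which is supported on $O_N$.

\begin{prop}\label{witt}
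For $i=0,1$, the group $M^i[(1-\chi)^{-1}]$ is a free $\Z[\frac12]$-module of rank
$\varepsilon_N$.
\end{prop}

\begin{proof}
The points of $U_N$ whose stabilizer is not contained in $\T$ form the submanifold
$Y=\{\mu v:\mu\in\T,\ v\in O_N\}$. Since $\chi$ is trivial on all other stabilizers,
restriction to $Y$ becomes bijective after inverting $1-\chi$. We have
$Y\cong G\times_{G_0}O_N$, where $G_0$ is generated by $\mathrm i\in\T$ and $\theta$.

The element $\theta$ fixes $O_N$ pointwise, so a $G_0$-bundle $E$ splits into
eigenbundles $E^\pm$ of $\theta$. If $E$ is of odd type, then $\mathrm i$ anticommutes
with $\theta$ on $E$, and it maps $E^+$ onto $E^-$ over the map $v\mapsto-v$. Thus
$E\mapsto E^+$ gives an isomorphism $K_G^*(Y)^{\od}\cong K^*(O_N)$, under which $\chi$
acts by pull-back along $v\mapsto-v$.

For even $N$, this map is homotopic to the identity, and the localization vanishes. For
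odd $N$, it exchanges the two components of $O_N$, and the localization is
$K^*(SO_N)[\frac12]$. This group is isomorphic to $K^*(\mathrm{Spin}_N)[\frac12]$,
because the deck transformation is homotopic to the identity. Now apply (A).
\end{proof}

\begin{prop}\label{oddN}
If $N$ is odd, then $M^*$ has no $2$-torsion.
\end{prop}

\begin{proof}
Here $H=\{\pm1\}\times D$ with $D\supset C$ dihedral of order $2N$, so
$M^*\cong K_D^*(S)$. Restriction to $C$ followed by induction is multiplication by a
representation of dimension $N$. Every stabilizer $D_v$ has order at most two, so this
representation restricts to a unit of the local ring $R(D_v)\otimes\Z_2$. By induction
over cells, it acts invertibly on $K_D^*(S)\otimes\Z_2$. It therefore suffices to show
that $K_C^*(S)$ has no $2$-torsion.

We have $\theta^*\xi_k=\xi_{N-k}$. The monomials in the $\xi_k$ which are fixed up to
sign are the products of the elements $\xi_k\xi_{N-k}$. The other monomials are
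exchanged in pairs, up to sign. Let $\varrho=\R^2$ be the regular representation of $C$,
and view $\xi_k$ as an element of $K^0(S\times\R)$. Its equivariant external square
\cite{At} pulls back along
\[
S\times\varrho\longrightarrow(S\times\R)^2,\qquad
(v,a,b)\longmapsto((v,a),(\bar v,b)),
\]
to a class in $K_C^0(S\times\varrho)$ with underlying class $\pm\xi_k\xi_{N-k}$.

The products of these classes, together with one monomial from each of the remaining
pairs, define a map of $KU_C$-modules
\[
KU_C\wedge A\longrightarrow F(S_+,KU_C).
\]
Here $A$ is a finite wedge of spheres of virtual dimension $-j\varrho$ and of shifted
copies of $C_+$. By (A), this map is an equivalence of underlying spectra. By (C),
$1-\chi$ and hence $2$ act invertibly on the equivariant homotopy groups of its cofibre.
As these groups are finitely generated, they are finite of odd order. Finally, each
non-zero equivariant homotopy group of a wedge summand of $KU_C\wedge A$ is $\Z$, $R(C)$
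or $\ker(R(C)\to\Z)$, and so is torsion-free.
\end{proof}

\section{Reduction of the $K$-groups to Koszul homology}\label{sec-red}

In this section we compare $M^*$ with the homology of $\cC^+$. As a preliminary step, we
describe the invariant cycles of $\cC$ at the prime $2$.

Let $N$ be even and let $2^r$ be the largest power of $2$ dividing $N$. Put
\[
R:=\Z_2[[w-1]],\qquad s_i:=w^{2^i}-w^{-2^i},\qquad t_i:=w^{2^i}+w^{-2^i},
\]
so that $s_{i+1}=s_it_i$. The ring $R$ is regular local of dimension two, and it is
graded by type with $R^{\ev}=\Z_2[[z-1]]$. Over the subring $R_0:=\Z_2[[s_0^2]]$, which
is fixed by $\theta$, we have
\begin{equation}\label{R0}
R^{\od}=R_0w\oplus R_0w^{-1},\qquad R^{\ev}=R_0\oplus R_0z .
\end{equation}
Hence $R^{\od}$ is an induced $C$-module. The group $(1+\theta)R^{\ev}$ is the maximal
ideal $(2,z+z^{-1})$ of $R_0$, and the anti-invariant elements of $R^{\ev}$ are the
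$R_0$-multiples of $(1-\theta)z$. In terms of Tate cohomology,
\begin{equation}\label{tate}
\hat H^0(C,R^{\ev})=\Z/2,\qquad \hat H^{-1}(C,R^{\ev})=0 .
\end{equation}

By the identity $k\binom Nk=N\binom{N-1}{k-1}$ and Lucas' theorem,
$\binom N{2^i}=2^{r-i}\kappa_i$ with $\kappa_i$ odd for $0\leq i\leq r$. The ring
$R(\Gamma)\otimes\Z_2$ is the product of $R/(s_r)$ and a ring in which $z^{2^r}-1$ is
invertible. The second factor is zero if $N=2^r$, and otherwise $f_{2^r}$ is a unit in
it. So its contribution to $\cC\otimes\Z_2$ is a bounded acyclic complex of projective
$\Z_2[C]$-modules, which is equivariantly contractible. Let $\bar\cK$ be the factor of
$\cK\otimes\Z_2$ over $R/(s_r)$.

Call the indices $2^i$ and $N-2^i$ with $0\leq i<r$ \emph{essential}. For the other
indices $k$, we can replace $e_k$ in $\bar\cK$ by a cycle $x_k$ of even type such that
$\theta x_k=x_{N-k}$ and $x_k-e_k$ is a combination of essential generators. To see
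this, let $2^i$ be the largest power of $2$ dividing $k$. Then $f_k=0$ in $\bar\cK$ if
$i\geq r$, and $f_k$ is a multiple of $f_{2^i}$ if $i<r$. This provides $x_k$ for
$k<N/2$, and we put $x_{N-k}:=\theta x_k$. If $k=N/2$ is not essential, then $k$ is not a
power of $2$, so $4$ divides $\binom Nk$. Hence $\frac12\binom Nk(z^k-1)=dv$ for a
multiple $v$ of $e_{2^{r-1}}$ of even type, and we take $x_k:=e_k-v-\theta v$.

Now let $n=0$ or $n=2^\nu$ with $\nu\geq1$. We resolve $\bar\cK/n$ by a Koszul complex
$\cL=\Lambda V$ over $R$. The free module $V$ has as a basis the $x_k$, elements
$a_0,\ldots,a_r$, elements $a_0',\ldots,a_{r-1}'$ and, if $n\neq0$, an element $e$. We
put $a_r':=-a_r$ and
\[
dx_k=0,\quad da_i=-da_i'=2^{r-i}s_i,\quad de=n,\qquad
\theta a_i=a_i',\quad\theta e=e .
\]
There is one exception. If $N=2^r$, then $a_{r-1}'$ is not a basis element, and we define
it by
\[
a_{r-1}':=w^{N/2}(w^{N/2}a_{r-1}-2a_r).
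\]
This is compatible with the formula for $d$ and with $\theta^2=1$. The elements $a_0$ and
$a_0'$ have odd type, and all other generators have even type. The assignments
\[
x_k\mapsto x_k,\qquad a_i\mapsto\kappa_i^{-1}w^{-2^i}e_{2^i}\ \ (i<r),\qquad
a_r\mapsto0,\qquad e\mapsto0
\]
define an equivariant surjection $\cL\to\bar\cK/n$. It is a quasi-isomorphism because
$s_r,2^\nu$ is a regular sequence.

The module $V$ has a basis of even type which $\theta$ permutes up to sign. For this, one
replaces $a_i,a_i'$ ($i<r$) by $w^{2^i}a_i,w^{-2^i}a_i'$, except that for $N=2^r$ one
replaces $a_{r-1}$ by the invariant element $w^{N/2}a_{r-1}-a_r$. So $\cL^{\od}$ consists
of induced $C$-modules by \eqref{R0}, as does $\bar\cK^{\od}/n$. The kernel of
$\cL^{\od}\to\bar\cK^{\od}/n$ is thus a bounded acyclic complex of cohomologically
trivial modules. It follows that
\begin{equation}\label{qis}
(\cL^{\od})^{\pm}\longrightarrow(\bar\cK^{\od}/n)^{\pm}
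\quad\text{are surjective quasi-isomorphisms.}
\end{equation}

Consider the following $1$-cycles of $\cL$:
\begin{align*}
c_i&:=a_i+a_i' &&(0\leq i<r),\\
y_i&:=a_i-a_i'-w^{2^{i-1}}a_{i-1}+w^{-2^{i-1}}a_{i-1}' &&(1\leq i\leq r),\\
y_0&:=2^{\nu-r-1}(a_0-a_0')-s_0e &&(\text{only if }n=2^\nu,\ \nu>r).
\end{align*}
They satisfy $\theta c_i=c_i$ and $\theta y_i=-y_i$. If $N=2^r$, then $y_r=0$, and we
omit $y_r$ from all lists below. Let $\mathcal B$ consist of the $x_k$ and of the $c_i$
and $y_i$ with $i\geq1$. These $N-2$ cycles have even type and do not involve $e$, so
they also define cycles of $\bar\cK$. By a \emph{monomial} we mean a product of distinct
elements, taken in a fixed order.

\begin{lem}\label{inv}
Let $Z_j$ be the module of $j$-cycles of $\cL$. If $n=2^\nu$ with $\nu\leq r$, then
$\hat H^0(C,Z_j^{\od})=0$. Otherwise $\hat H^0(C,Z_j^{\od})$ has a basis over $\Z/2$
consisting of the classes of
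\begin{itemize}
\item[(i)] $c_0m$ with $\theta m=m$, and
\item[(ii)] if $n\neq0$, also $y_0m$ with $\theta m=-m$,
\end{itemize}
where $m$ runs through the monomials of degree $j-1$ in $\mathcal B$.
\end{lem}

\begin{proof}
We claim that the following elements form a basis of $Z_1$. For $n=0$, take
$\mathcal B\cup\{c_0\}$. For $\nu>r$, take $\mathcal B\cup\{c_0,y_0\}$. For $\nu\leq r$,
put $h:=r-\nu$ and take the $x_k$, the $c_i$ and $y_i$ with $i>h$, and the cycles
\[
v_i:=w^{2^i}(a_i-2^{h-i}s_ie),\qquad \theta v_i\qquad(0\leq i\leq h).
\]
In each case there are $\operatorname{rank}V-1$ elements. In the quotient of $V$ by their
span, we have $x_k=0$ and $a_i'=-a_i$. Moreover, $2a_i=t_{i-1}a_{i-1}$ holds for $i\geq1$
in the first two cases and for $i>h$ in the third. In the second case we also have
$2^{\nu-r}a_0=s_0e$, and in the third $a_i=2^{h-i}s_ie$ for $i\leq h$.

At a prime not containing $2$, the quotient is therefore generated by $a_0$ if $n=0$, and
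by $e$ otherwise. At the prime $(2)$, all $s_i$ and $t_i$ are units, and the quotient is
generated by $a_r$. The claim follows from Lemma \ref{cycles}.

By the same lemma, $Z_j$ is free on the monomials $m'$ of degree $j$ in this basis, and
$\theta$ permutes them up to sign. Thus $Z_j^{\od}$ is the sum of the modules $R^{\od}m'$
for $m'$ of even type and $R^{\ev}m'$ for $m'$ of odd type. By \eqref{R0} and
\eqref{tate}, each $m'$ of odd type with $\theta m'=m'$ contributes one copy of $\Z/2$ to
$\hat H^0$, and nothing else contributes. For $\nu\leq r$ there are no monomials of odd
type. In the other cases, they are those containing exactly one of $c_0$ and $y_0$.
\end{proof}

We return to arbitrary $N\geq2$.

\begin{prop}\label{red}
For $i=0,1$, there is an isomorphism of abelian groups
\[
K_i(C(O_N^*))\cong H_{[i]}(\cC^+)\oplus\Z^{\varepsilon_N}.
\]
\end{prop}

\begin{proof}
Both sides are finitely generated by Proposition \ref{morita}, so we may compare them
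after tensoring with $\Z_p$. Until the last step, we assume that $p$ is odd or $N$ is
even. Then $\cC\otimes\Z_p$ consists of projective $\Z_p[C]$-modules, and $1+\theta$
identifies its coinvariants with $\cC^+\otimes\Z_p$.

\emph{Step 1: the fibre product.}
The stack $[S/\Gamma]$ is the fibre product of $B\Gamma$ and a point over $BS$.
Concretely, let $L:=\Gamma\times S$ act on $S\times S$ by
$(\mu,g)(v,v')=(\mu^2vg^{-1},gv')$. The two projections give a commutative square of
pairs
\[
\begin{CD}
(L,\,S\times S) @>{\mathrm{pr}_2}>> (S,\,S)\\
@V{\mathrm{pr}_1}VV @VVV\\
(L,\,S) @>>> (S,\,\pt),
\end{CD}
\]
on which $C$ acts by complex conjugation. We have $\bK_L(S)\simeq\bK_\Gamma(\pt)$ and
$\bK_S(S)\simeq KU$, and the map $(v,v')\mapsto vv'$ gives
$\bK_L(S\times S)\simeq\bK_\Gamma(S)$. So we obtain a map of commutative $KU$-algebras
with $C$-action
\begin{equation}\label{kun}
\bK_\Gamma(\pt)\otimes_{\bK_S(\pt)}KU\longrightarrow\bK_\Gamma(S).
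\end{equation}
The corresponding map for $\Gamma/\{\pm1\}$, which acts freely on $S$, is an equivalence
by (B). Each side of \eqref{kun} is free on $1$ and $w$ over its counterpart for
$\Gamma/\{\pm1\}$. Hence \eqref{kun} is an equivalence.

Let $B$ be the left-hand side of \eqref{kun}, tensored over $KU$ with the $p$-completion
of $KU$. This tensors its homotopy groups with $\Z_p$. Define $B^{\ev}$ in the same way
with $\Gamma/\{\pm1\}$, and let $X$ be the cofibre of $B^{\ev}\to B$. We apply (C) to the
cofibre of the inflation map
\[
F(S_+,KU_{H/\{\pm1\}})^{\Gamma/\{\pm1\}}\longrightarrow F(S_+,KU_H)^{\Gamma}.
\]
Its equivariant homotopy groups are $M^{-*}$, so we get a long exact sequence
\[
\cdots\to\pi_i(X_{hC})\to M^{-i}\otimes\Z_p\to
M^{-i}[(1-\chi)^{-1}]\otimes\Z_p\to\cdots .
\]
For odd $p$, the second map is split surjective. For even $N$, its target vanishes by
Proposition \ref{witt}. In both cases, that proposition gives
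\begin{equation}\label{split}
M^{-i}\otimes\Z_p\cong\pi_i(X_{hC})\oplus\Z_p^{\varepsilon_N}.
\end{equation}

\emph{Step 2: the spectral sequence.}
Write $B$ as the realization of the two-sided bar construction over $KU$, and let $F_q$
be its $q$-skeleton. This filtration is $C$-equivariant and carries commutative products
$F_q\otimes F_{q'}\to F_{q+q'}$. The homotopy groups of $F_q/F_{q-1}$ lie in degrees
congruent to $q$ modulo $2$, and
\[
\bar B_q:=\pi_q(F_q/F_{q-1})=\Z_p\otimes R(\Gamma)\otimes(R(S)/\Z)^{\otimes q}
\]
is the normalized bar complex with the shuffle product. We denote the boundary map by
$\partial:\bar B_q\to\pi_{q-1}F_{q-1}$.

The homomorphism $R(S)\to R(\Gamma)$ sends $\lambda_k$ to $\binom Nkz^k$, and
$\theta\lambda_k=\lambda_{N-k}$. Therefore $e_k\mapsto[\lambda_k]$ defines an equivariant
map of differential graded algebras $\cK\otimes\Z_p\to\bar B$. It is a quasi-isomorphism,
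being induced by a map between two free resolutions of $\Z$ over $R(S)$. On the parts of
odd type it is a quasi-isomorphism of non-negatively graded complexes of projective
$\Z_p[C]$-modules, hence an equivariant homotopy equivalence.

Let $n=0$ or $n=p^\nu$. We write $X/n:=X\otimes_{KU}KU/n$ for $n\neq0$, and $X/0:=X$. By
projectivity, the homotopy orbits of the filtration quotients of $X/n$ have the
coinvariants of $\bar B^{\od}_q/n$ as homotopy groups. We obtain a $2$-periodic spectral
sequence
\begin{equation}\label{ss}
E^2_{q,2t}=H_q(\cC^+\otimes\Z_p/n),\quad E^2_{q,2t+1}=0
\quad\Longrightarrow\quad\pi_*(X_{hC}/n).
\end{equation}
The filtration is exhaustive and bounded below, and $E^2_q=0$ for $q\geq N$. So
\eqref{ss} converges, with finite filtrations on the abutment.

\emph{Step 3: collapse.}
We show that every element of $E^2_{q,0}$ is represented by a permanent cycle. Choose a
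$KU$-bilinear unital product on $KU/n$. For $n\neq0$ one exists because $n$ acts as zero
on the $KU$-module $KU/n$. It gives products on the spectra $F_q/n$ which induce the
shuffle product on $\bar B/n$. Every $1$-cycle of $\bar B/n$ lifts to $\pi_1(F_1/n)$.
Hence every linear combination of products of $q$ such cycles lifts to $\pi_q(F_q/n)$.

Every cycle of $\cK\otimes\Z_p/n$ is such a combination. Indeed, it lifts to a cycle in
the Koszul complex over $\Z_p[w,w^{-1}]$ of the elements $f_1,\ldots,f_{N-1}$,
$w^{2N}-1$ and, if $n\neq0$, $n$, and there Lemma~\ref{cycles} applies. Thus all classes
$(1+\theta)a$, with $a$ a cycle of $\cC\otimes\Z_p/n$, are permanent cycles in
\eqref{ss}. For odd $p$ there are no other classes.

Let $p=2$ and $N$ be even. By \eqref{qis}, it remains to treat the images of the cycles
(i) and (ii) of Lemma \ref{inv}. We compute in $\bar\cK$ and keep the names of the
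elements of $\cL$. Since $\pi_1F_0=0$, each element of $\mathcal B$ has a unique lift to
$\pi_1F_1$. For a monomial $m$ of degree $j$ in $\mathcal B$, let
$\tilde m\in\pi_jF_j$ be the product of the lifts of its factors. These lifts anticommute,
and $\theta$ permutes them with the same signs as it permutes $\mathcal B$. So
$\theta m=\pm m$ in $\cL$ implies $\theta\tilde m=\pm\tilde m$ with the same sign.
Furthermore, the pairing $F_1/F_0\otimes F_j\to F_{j+1}/F_j$ gives
\[
\partial(a_0m)=(da_0)\,\tilde m=2^r(w-w^{-1})\,\tilde m .
\]
In case (i), the cycle is $(1+\theta)a$ with $a=a_0m$, and
\[
\partial a=(1-\theta)(2^rw\,\tilde m).
\]
In case (ii), it is $(1+\theta)a$ with $a=2^{\nu-r-1}a_0m$, and
\[
\partial a=(1-\theta)(2^{\nu-1}w\,\tilde m)-n\,w^{-1}\tilde m .
\]
The map from $F_j$ to the $j$-th filtration stage of $X_{hC}/n$ annihilates the images of
$1-\theta$ and of $n$ on homotopy groups. So in both cases the class of $a$ in the
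coinvariants is a permanent cycle. This proves $E^2=E^\infty$ for all $n$.

\emph{Step 4: extensions.}
Put $A_i:=\pi_i(X_{hC})$ and $A_i':=H_{[i]}(\cC^+)\otimes\Z_p$. By collapse for $n=0$,
the module $A_i$ has a finite filtration with associated graded module $A_i'$. For
$n=p^\nu$, it follows that
\[
|A_i/n|\leq|A_i'/n|,\qquad |A_i[n]|\leq|A_i'[n]|,
\]
where $[n]$ denotes the $n$-torsion. Collapse modulo $n$ and the universal coefficient
sequences give
\[
|A_i/n|\,|A_{i-1}[n]|=|A_i'/n|\,|A_{i-1}'[n]| .
\]
Hence $|A_i/p^\nu|=|A_i'/p^\nu|$ for all $\nu$. These numbers determine a finitely
generated $\Z_p$-module, so $A_i\cong A_i'$. Together with \eqref{split}, this proves the
assertion at $p$.

\emph{Step 5: odd $N$ and $p=2$.}
The ranks of the two sides agree by the case of odd $p$. By Proposition \ref{oddN}, it
suffices to show that $H_*(\cC^+)$ has no $2$-torsion. The module $\cC_0\otimes\Z_2$ is
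the direct sum of the line spanned by the sum of all odd powers of $w$, and of a module
$Q$ on which $z-1$ is invertible. The differential vanishes on the first summand of
$\cC\otimes\Z_2$. The second summand is acyclic because $f_1=N(z-1)$ acts invertibly on
it. The projections of the odd powers $w^j\neq w^N$ form a basis of $Q$, so $Q$ is free
over $\Z_2[C]$. Thus the second summand is equivariantly contractible, and the claim
follows.
\end{proof}

\section{Computation of the $K$-groups}

We begin with the homology of $\cC$ without its involution. This is the algebraic
counterpart of the additive structure of $K^*(PU_N)$, compare \cite{P,H2}. Set
\[
T:=\bigoplus_{k=1}^{N-1}\Z/b_k,\qquad
b_k=\gcd\Big(\tbinom N1,\ldots,\tbinom Nk\Big).
\]

\begin{lem}\label{plain}
$H_j(\cC)\cong\Z^{\binom{N-1}j}\oplus T^{\binom{N-2}j}$.
\end{lem}

\begin{proof}
Rationally, only the summand on which $z=1$ contributes, and there $d=0$. This gives the
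rank. Let $T_j$ be the torsion subgroup. Multiplication by $w$ identifies $\cK^{\ev}$
with $\cC$, and $\cK^{\ev}$ is quasi-isomorphic to the Koszul complex of
$f_1,\ldots,f_{N-1}$ and $f_N:=z^N-1$ over $\Z[z]$. With $x:=z-1$, we have
\[
f_k=\sum_{i=1}^k\tbinom{N-i}{k-i}\tbinom Nix^i .
\]
After a unipotent change of basis, we thus obtain the Koszul complex of the elements
$\binom Nkx^k$, $1\leq k\leq N$. In particular, $T_0\cong T$.

Adjoin the element $p^\nu$ and localize at $(p,x)$. Up to units, we then have $N+1$
monomials in $p$ and $x$. Lemma \ref{length} and the universal coefficient theorem give
\[
\ell(T_j/p^\nu)+\ell(T_{j-1}/p^\nu)=\tbinom{N-1}j\,\ell(T/p^\nu).
\]
By induction on $j$, we get $\ell(T_j/p^\nu)=\binom{N-2}j\ell(T/p^\nu)$ for all $p$ and
$\nu$.
\end{proof}

\begin{them}\label{main}
The groups $K_0(C(O_N^*))$ and $K_1(C(O_N^*))$ are both isomorphic to $\Z$ for $N=2$, to
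$\Z^2\oplus\Z/3$ for $N=3$, and to
\[
\Z^{\rho}\oplus(\Z/2N)^{\gamma}\oplus(\Z/N)^{2^{N-4}-\gamma}\oplus
\bigoplus_{k=2}^{N-1}(\Z/b_k)^{2^{N-4}}
\]
for $N\geq4$. Here, with $2^r$ the largest power of $2$ dividing $N$,
\[
(\rho,\gamma)=
\begin{cases}
(2^{N-3}+2^{(N-3)/2},\ 0) & \text{if $N$ is odd},\\
(2^{N-3},\ 2^{N/2+r-3}) & \text{if $N$ is even and $N\neq2^r$},\\
(2^{N-3},\ 2^{N/2+r-4}) & \text{if $N=2^r$}.
\end{cases}
\]
\end{them}

\begin{proof}
By Proposition \ref{red}, we have to compute $H_{[i]}(\cC^+)$. Let first $N\geq5$. We
claim that
\begin{equation}\label{half}
H_{[i]}(\cC^+)\cong H_{[i]}(\cC^-).
\end{equation}
For each prime $p$, up to an equivariantly contractible summand, $\cC\otimes\Z_p$ has the
form $\cC'\otimes\Lambda(x,\theta x)$ with a $\theta$-stable subcomplex $\cC'$ and a
$1$-cycle $x$. If $p$ or $N$ is odd, take $x=e_2-\frac{N-1}2(z+1)e_1$. If both are even,
take $x=x_k$ for an inessential index $k<N/2$, namely $k=2$ for $N=6$ and $k=3$ for
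$N\geq8$. Now \eqref{half} follows from
\[
(\cC'\otimes\Lambda(x,\theta x))^{\pm}\cong
(\cC')^{\pm}\oplus\cC'[1]\oplus(\cC')^{\mp}[2].
\]

After inverting $2$, we have $\cC=\cC^+\oplus\cC^-$. By \eqref{half} and
Lemma~\ref{plain}, the group $H_{[i]}(\cC^+)$ therefore has rank $2^{N-3}$ and the same
odd torsion as $T^{2^{N-4}}$. Since $b_1=N$, this and Proposition \ref{oddN} prove the
theorem for odd $N\geq5$.

Let $N\geq6$ be even. It remains to find the $2$-primary torsion. Take $n=2^\nu$ in
Section \ref{sec-red}. The short exact sequence
\[
0\longrightarrow(\cL^{\od})^-\longrightarrow\cL^{\od}
\xrightarrow{\,1+\theta\,}(\cL^{\od})^+\longrightarrow0
\]
and \eqref{qis} yield exact sequences
\begin{multline*}
0\to\hat H^0(C,Z_{j+1}^{\od})\to H_j(\cC^-/n)\to H_j(\cC/n)\\
\to H_j(\cC^+/n)\to\hat H^0(C,Z_j^{\od})\to0 .
\end{multline*}
Let $\sigma_j$ be the number of monomials $m$ of degree $j$ in $\mathcal B$ with
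$\theta m=\pm m$. By Lemma \ref{inv}, the length of $\hat H^0(C,Z_{j+1}^{\od})$ is $0$
for $\nu\leq r$ and $\sigma_j$ for $\nu>r$. Let $T_j$ and $T_j'$ be the torsion subgroups
of $H_j(\cC)$ and of $H_j(\cC^+)\oplus H_j(\cC^-)$. These two homology groups have the
same rank. So the universal coefficient theorem and induction on $j$ give
\[
\ell(T_j'/2^\nu)-\ell(T_j/2^\nu)=
\begin{cases}0&\text{if }\nu\leq r,\\ \sigma_j&\text{if }\nu>r.\end{cases}
\]
By Lemma \ref{plain}, $2^r$ annihilates the $2$-primary part of $T_j$. Consequently, the
$2$-primary part of $T_j'$ arises from that of $T_j$ by replacing exactly $\sigma_j$
summands $\Z/2^r$ with $\Z/2^{r+1}$.

If $N\neq2^r$, the elements of $\mathcal B$ fixed up to sign are
$c_1,\ldots,c_{r-1}$, $y_1,\ldots,y_r$ and $x_{N/2}$. If $N=2^r$, the last two are
missing. As $\mathcal B$ has $N-2$ elements, the number of $\theta$-orbits in
$\mathcal B$, ignoring signs, is $g=N/2+r-1$ in the first case and $g=N/2+r-2$ in the
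second. There is at least one orbit with a single element, so the $\sigma_j$ with $j$ of
a given parity add up to $2^{g-1}$. By \eqref{half}, the number of enlarged summands in
$H_{[i]}(\cC^+)$ is $2^{g-2}=\gamma$. This proves the theorem for $N\geq5$.

For $N=2$, we have $\cC^+=\Z(w+w^{-1})\otimes\Lambda(e_1)$ with $d=0$.

For $N=3$, the groups $\cC_0^+,\cC_1^+,\cC_2^+$ have ranks $2,3,1$. The image of the
first differential is generated by $3w^3(z+z^2-2)$. The second differential maps the
generator $w^3(z-z^2)e_1e_2$ to $3$ times a primitive element. So
$H_0\cong H_1\cong\Z\oplus\Z/3$ and $H_2=0$, and we add $\Z^{\varepsilon_3}=\Z$.

For $N=4$, the ranks are $2,6,6,2$. We write elements of $\cC_0$ in the basis
$w,w^3,w^5,w^7$ and put $\delta:=(-1,1,1,-1)$. The image of the first differential is
generated by $4\delta$ and $6\delta$. An element of $\cC_1^+$ is given by its
coefficients of $e_1$ and of $e_2$, which lie in $\cC_0$ and $\cC_0^+$. In these
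coordinates, the image of the second differential is generated by
\[
(6,0,-6,0;4\delta),\quad(0,6,0,-6;0),\quad(4,0,4,-8;0),\quad(4,-8,4,0;0).
\]
An element of $\cC_2^+$ is given by its coefficients of $e_1e_2$ and of $e_1e_3$, which
lie in $\cC_0$ and $\cC_0^-$. With $\delta':=(1,1,-1,-1)$, the image of the third
differential is generated by
\[
(-4,0,-4,8;6\delta'),\quad(4,-8,4,0;6\delta').
\]
The non-zero elementary divisors of the three differentials are thus $(2)$, $(2,2,8)$ and
$(2,8)$. Hence $H_{[0]}\cong H_{[1]}\cong\Z^2\oplus\Z/8\oplus(\Z/2)^2$, in agreement with
the general formula.
\end{proof}

For instance, the $K$-groups are $\Z^6\oplus(\Z/5)^8$ for $N=5$, and
$\Z^8\oplus(\Z/12)^2\oplus(\Z/6)^2\oplus(\Z/3)^4$ for $N=6$. For $N\geq3$, there is
$p$-torsion exactly when $p$ divides $N$. The rank increases strictly from $N=4$ on, and
the groups for $N=2,3,4$ are distinct. So no two of the algebras $C(O_N^*)$ are
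$KK$-equivalent.

Proposition \ref{morita} also gives the $K$-theory of the half-liberated spheres
$S_*^{N-1}$ of Banica and Goswami \cite{BG}. By \cite{Bi}, the analogue of \eqref{model}
holds for $C(S_*^{N-1})$, with $U_N$ replaced by the unit sphere $Y_N\subset\C^N$. As a
real representation of $G$, the space $\C^{2m}$ is the complexification of $\C^m$. Its
Euler class acts on $R(G)^{\od}\cong(w+w^{-1})\Z[z+z^{-1}]$ as multiplication by
$(2-z-z^{-1})^m$. The Gysin sequence therefore gives $K_0\cong\Z^m$ and $K_1=0$ for
$N=2m$. The complement of $Y_{2m}$ in $Y_{2m+1}$ is $Y_1\times\C^{2m}$, and
$K_G^*(Y_1)^{\od}$ is $\Z^2$ in degree zero. Hence $K_0\cong\Z^{m+2}$ and $K_1=0$ for
$N=2m+1$.

\end{document}
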